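\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\p}{\varphi}
\newcommand{\malce}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title{Concatenation Hierarchies Are Not Local}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M07, 20M35, 68Q70}

\begin{document}
\begin{abstract}
We prove that no level $n\geq 2$ of the Straubing-Th\'erien hierarchy
is local in the sense of Tilson. In fact, the globals of these levels
have infinite vertex rank, and there are finite semigroups of
arbitrarily large dot-depth whose local submonoids all lie in the
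pseudovariety generated by the six-element Brandt monoid. Analogous
results are obtained for every non-constant concatenation hierarchy
of pseudovarieties and for Krohn-Rhodes complexity.
\end{abstract}
\maketitle

\section{Introduction}
This paper presents a method for building finite categories that are
complicated as a whole, although any small set of objects spans a very
simple subcategory. A path spells out the evaluation of a formula in
which every subformula is evaluated several times, on disjoint sets of
vertices. A profinite argument then shows that the repetition does not
make the formula easy to evaluate. Our main application is to the
locality problem for concatenation hierarchies, which we now recall.

Let $\pv V_n$ be level $n$ of the Straubing-Th\'erien hierarchy and
let $\pv B_n$ be the pseudovariety of semigroups of dot-depth at most
$n$~\cite{CohenBrz}. Straubing proved that $\pv B_n=\pv V_n\ast\pv D$
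for $n\geq 1$~\cite{StraubingD}. So if $S\in\pv B_n$, then each local
submonoid $eSe$ lies in $\pv V_n$; in symbols, $\pv B_n\subseteq
\pv{LV}_n$. Equality holds precisely when $\pv V_n$ is
local~\cite{Tilson}. Knast showed that it fails for
$n=1$~\cite{Knast1,Knast2}, although here it is enough to look at two
objects of a category at a time. In response to a problem of Pin,
Almeida and Escada proved that the global of the ordered pseudovariety
of level $3/2$ has infinite vertex rank, so that no fixed number of
objects is enough~\cite{AlmeidaEscada}. Both results rest on explicit
identities for the level concerned. To the best of our knowledge, the
question of locality has remained open at every level from $2$ on.

We answer it at all of these levels: for $n\geq 2$, the global of $\pv
V_n$ has infinite vertex rank and $\pv B_n\neq\pv{LV}_n$. Moreover,
$\pv{LV}_2$ is not contained in any $\pv B_n$. More precisely,
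$\pv{LV}$ has bounded dot-depth if and only if $\pv V\subseteq
\pv{DA}$. Non-locality, infinite vertex rank and the unbounded gap
persist in the concatenation hierarchy over any pseudovariety, unless
that hierarchy is constant. The method also applies to Krohn-Rhodes
complexity. Rhodes and Steinberg proved that the complexity
pseudovarieties $\pv C_n$, with $n\geq 1$, are not
local~\cite{RSlocal}. We show that their globals have infinite vertex
rank, and that a semigroup whose local submonoids have complexity at
most one can have arbitrarily large complexity. None of our proofs
needs a description of the levels; in particular, we do not use the
recently announced decidability of dot-depth~\cite{decidable}.

We proceed as follows. After reviewing categories, hierarchies and
inseparable pairs, we give the construction and analyze its small
subcategories. Next we show how inseparability propagates through the
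construction. Complexity, being the quickest application, is treated
first. The last two sections deal with dot-depth and with arbitrary
concatenation hierarchies.

\section{Categories and inseparable pairs}
General references are~\cite{Almeidabook,Pin,qtheor}. Alphabets are
finite, as are all semigroups and categories other than free and free
profinite ones. Maps are written on the right. Pseudovarieties consist
of monoids unless we say otherwise. We write $\pv A$ for the aperiodic
monoids (or semigroups), $\pv G$ for the groups and $\pv D$ for the
semigroups whose idempotents are right zeroes. The pseudovariety
generated by $M$ is $\langle M\rangle$, and $U_1$ is the two-element
semilattice. The semigroups $S$ with $eSe\in\pv V$ for all idempotents
$e$ form the pseudovariety $\pv{LV}$. A \emph{$\pv V$-language} is a
language recognized by a member of $\pv V$. The $\pv V$-languages are
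closed under Boolean operations, quotients by words and inverse
homomorphisms.

A category $C$ \emph{divides} a monoid $N$ if one can assign to each
arrow $c$ a non-empty set $c\p\subseteq N$ so that $1\in 1_v\p$ for
each object $v$, $(c\p)(c'\p)\subseteq (cc')\p$ whenever $cc'$ is
defined, and distinct coterminal arrows receive disjoint sets. The
\emph{global} $\pv{gV}$ consists of the categories dividing a member
of $\pv V$~\cite{Tilson}. It is closed under taking subcategories, and
its one-object members are the monoids of $\pv V$. If $Z$ is a set of
objects of $C$, then $C_Z$ denotes the full subcategory on $Z$.

\begin{Def}[Vertex rank]
A category $C$ is $k$-locally in $\pv V$ if $C_Z\in\pv{gV}$ for each
set $Z$ of at most $k$ objects. The global $\pv{gV}$ has finite vertex
rank if, for some $k$, it contains every category that is $k$-locally
in $\pv V$. If $k=1$ will do, then $\pv V$ is called local.
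\end{Def}

Finite vertex rank is often defined by asking for a basis of path
pseudoidentities over graphs with boundedly many vertices. Such a
basis clearly gives finite vertex rank in the above sense, so our
negative results hold for either definition.

To pass from categories to semigroups we use the Delay
Theorem~\cite{StraubingD,Tilson}. It states that, for a non-trivial
pseudovariety $\pv W$, one has $S\in\pv W\ast\pv D$ if and only if
$S_E\in\pv{gW}$. Here $S_E$ is the category whose objects are the
idempotents of $S$ and whose arrows from $e$ to $f$ are the elements
of $eSf$. We write $S^1$ for $S$ with a new identity adjoined.

\begin{Lemma}\label{consolidate}
Suppose that $U_1\in\pv V$, that $\pv W$ is non-trivial and that some
category $C\notin\pv{gW}$ is $1$-locally in $\pv V$. Then there is a
semigroup $S\in\pv{LV}$ with $S\notin\pv W\ast\pv D$ and
$S^1\notin\pv W$.
\end{Lemma}
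\begin{proof}
Let $S$ be the consolidation of $C$~\cite{Tilson}. It consists of the
arrows of $C$ and a zero, which is the value of all undefined
products. A non-zero idempotent $e$ is a loop at some object $v$, and
$eSe=eC(v,v)e\cup\{0\}$ divides $C(v,v)\times U_1$. Thus
$S\in\pv{LV}$. The map $v\mapsto 1_v$ identifies $C$ with a
subcategory of $S_E$, so $S\notin\pv W\ast\pv D$. Finally, $C$ divides
$S^1$: assign $\{1_v,1\}$ to $1_v$ and $\{c\}$ to every other arrow
$c$. Hence $S^1\notin\pv W$.
\end{proof}

A \emph{marked product} of languages $L_0,\ldots,L_k$, where $k\geq
0$, is a language $L_0e_1L_1\cdots e_kL_k$ with the $e_i$ letters. The
Boolean combinations of marked products of $\pv W$-languages form a
variety of languages~\cite{Pin}, which justifies the next definition.

\begin{Def}[Concatenation hierarchy]
Given a pseudovariety $\pv W$, put $\pv W_0=\pv W$ and let $\pv
W_{n+1}$ be the pseudovariety whose languages are the Boolean
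combinations of marked products of $\pv W_n$-languages.
\end{Def}

The hierarchy is increasing, and it is constant if $\pv W_1=\pv W$.
When $\pv W$ is trivial one obtains the Straubing-Th\'erien hierarchy,
for which we reserve the notation $\pv V_n$.

If $\pv U$ is a pseudovariety of semigroups, then the Malcev product
$\pv U\malce\pv W$ is generated by those monoids admitting a
homomorphism to a member of $\pv W$ under which every non-empty
inverse image of an idempotent lies in $\pv U$. Every $\pv W_n$ is
contained in $\pv A\malce\pv W$~\cite{StraubingA,Pin}.

The free profinite monoid on $X$ is denoted by $\wh{X^*}$. A
homomorphism from $X^*$ to a profinite monoid and its continuous
extension to $\wh{X^*}$ are given the same name. We write
$[\alpha]_{\pv W}=[\beta]_{\pv W}$ if every continuous homomorphism to
a member of $\pv W$ identifies $\alpha$ and $\beta$. As usual,
$\alpha^{\omega}=\lim\alpha^{n!}$ and
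$\alpha^{\omega-1}=\lim\alpha^{n!-1}$. The closure $\ov P\subseteq
\wh{X^*}$ of a regular language $P$ is open and meets $X^*$ in $P$.

\begin{Def}[$\pv W$-inseparable pairs]
Languages $P_0,P_1\subseteq X^*$ are $\pv W$-inseparable if
$P_0\psi\cap P_1\psi\neq\emptyset$ for every homomorphism
$\psi\colon X^*\to N$ with $N\in\pv W$.
\end{Def}

The following compactness result is standard~\cite{Almeidaalg}.

\begin{Lemma}\label{compact}
The languages $P_0,P_1$ are $\pv W$-inseparable if and only if there
exist $\alpha_0\in\ov{P_0}$ and $\alpha_1\in\ov{P_1}$ with
$[\alpha_0]_{\pv W}=[\alpha_1]_{\pv W}$.
\end{Lemma}
\begin{proof}
For $\psi\colon X^*\to N$ with $N\in\pv W$, consider the closed set of
pairs in $\ov{P_0}\times\ov{P_1}$ that are identified by $\psi$. Since
$\ov{P_b}\psi=P_b\psi$, it is non-empty exactly when $P_0\psi\cap
P_1\psi\neq\emptyset$. These sets are closed under finite
intersections, because $\pv W$ is closed under finite products. By
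compactness, they are all non-empty if and only if they have a common
point.
\end{proof}

\section{The replication construction}
Our categories are assembled from gates, which are partial Boolean
functions on words.

\subsection{Gates}
A \emph{gate} over a non-empty alphabet $X$ is a pair $H=(H_0,H_1)$ of
disjoint regular languages over $X$. Let
$Y=X\cup\{z_0,z_1,z_{\bot}\}$, where the three added letters are new,
and consider the languages
\[K_H=(H_0z_0\cup H_1z_1)^*,\qquad K'_H=(z_0H_0\cup z_1H_1)^*\]
over $Y$. They consist of lists of inputs, each followed (respectively
preceded) by the correct output.

\begin{Def}[$\pv V$-checkable gates]
A gate $H$ is $\pv V$-checkable if $K_H$ and $K'_H$ are $\pv
V$-languages over $Y$.
\end{Def}

In this case $H_1$ is a $\pv V$-language, since a word $w\in X^*$ lies
in $H_1$ if and only if $wz_1\in K_H$. Also $U_1\in\pv V$, since
$z_{\bot}$ gives a zero of the syntactic monoid of $K_H$ that is
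different from the identity.

\begin{Lemma}\label{checkable}
Let $\pv W$ be a pseudovariety. A gate $H$ consisting of $\pv
W_1$-languages is $\pv W_2$-checkable.
\end{Lemma}
\begin{proof}
The subsets $X^*$ and $\{\varepsilon\}$ of $Y^*$ are Boolean
combinations of languages $Y^*yY^*$, and so are $\pv W_1$-languages.
Hence a $\pv W_1$-language over $X$ remains one over $Y$: take its
inverse image under the map erasing the new letters, and intersect
with $X^*$. Put $F_0=X^*\setminus H_0$, $F_1=X^*\setminus H_1$ and
$F_{\bot}=X^*$. The complement of $K_H$ is the union of the languages
\[Y^*x\{\varepsilon\},\qquad F_cz_cY^*,\qquad Y^*z_{c'}F_cz_cY^*\]
with $x\in X$ and $c,c'\in\{0,1,\bot\}$. These are marked products of
$\pv W_1$-languages. The argument for $K'_H$ is symmetric.
\end{proof}

\subsection{The category of a sequence of gates}
For the rest of this section and throughout the next, fix gates
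$H^0,\ldots,H^h$ over a common alphabet $X$ and an integer $r\geq 2$.

Let $T$ be the set of words of length at most $h$ over
$X\times\{1,\ldots,r\}$. The empty word is called the \emph{root} and
is denoted by $o$. The \emph{height} of $t\in T$ is $h-|t|$, and the
elements of height $0$ are the \emph{leaves}. Let $T_t$ be the set of
elements of $T$ having $t$ as a prefix.

We define a directed graph $\Gamma$ with vertex set $T$. For each leaf
$t$ and each $x\in X$, there is a loop $a_{t,x}$ at $t$. For each
other vertex $t$ and each $x\in X$, there is a cycle
\[t\xrightarrow{\ a_{t,x}\ }t(x,1)\xrightarrow{\ d_{t(x,1)}\ }t(x,2)
\longrightarrow\cdots\longrightarrow t(x,r)
\xrightarrow{\ d_{t(x,r)}\ }t.\]
We call $\{t(x,1),\ldots,t(x,r)\}$ a \emph{family}. Let $E$ be the set
of edges of $\Gamma$; paths will be regarded as words over $E$ when
convenient. Notice that, for $s\neq o$, exactly one edge enters $T_s$
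from outside, and it ends at $s$. The only edge leaving $T_s$ is
$d_s$, which begins at $s$.

A \emph{tour} of $t$ is a path from $t$ to $t$, possibly empty, that
stays in $T_t$. A \emph{round} at $t$ with \emph{label} $x$ is the
loop $a_{t,x}$ if $t$ is a leaf, and otherwise is a path
\begin{equation}\label{round}
a_{t,x}\,w_1\,d_{t(x,1)}\,w_2\,d_{t(x,2)}\cdots w_r\,d_{t(x,r)}
\end{equation}
in which $w_i$ is a tour of $t(x,i)$. Cutting at the returns to $t$,
we see that each tour of $t$ is uniquely a product of rounds at $t$.

Rounds and tours are given \emph{values} in $\{0,1,\bot\}$ by
induction on the height.
\begin{enumerate}
\item A round at a leaf has value $1$.
\item The round \eqref{round} has value $c\in\{0,1\}$ if all of
$w_1,\ldots,w_r$ have value $c$. If there is no such $c$, it has value
$\bot$.
\item Let $w$ be a tour of a vertex of height $i$, whose successive
rounds have labels $x_1,\ldots,x_m$ and values $c_1,\ldots,c_m$. Then
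$w$ has value $b\in\{0,1\}$ if no $c_j$ is $\bot$ and
$x_1^{c_1}\cdots x_m^{c_m}\in H^i_b$. If there is no such $b$, it has
value $\bot$.
\end{enumerate}
For $b,c\in\{0,1\}$, let $P_{t,b}\subseteq E^*$ be the set of tours of
$t$ with value $b$, and let $R_{t,x,c}$ be the set of rounds at $t$
with label $x$ and value $c$. Define a homomorphism
\[\delta\colon (X\times\{0,1\})^*\to X^*,\qquad (x,c)\delta=x^c.\]
If $t$ has height $i$, then $P_{t,b}$ is the image of
$H^i_b\delta^{-1}$ under the substitution $(x,c)\mapsto R_{t,x,c}$. It
follows by induction that all these languages are regular.

Call coterminal paths $u,v$ equivalent if
\[puq\in P_{o,1}\iff pvq\in P_{o,1}\]
for all paths $p,q$ such that $puq$ is a path from $o$ to $o$. This is
a congruence on the free category on $\Gamma$, and it has finite index
because $P_{o,1}$ is regular. We denote the quotient category by
\[C=C(H^0,\ldots,H^h;r).\]

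\begin{Prop}\label{lower}
If $P_{o,0}$ and $P_{o,1}$ are $\pv W$-inseparable, then
$C\notin\pv{gW}$.
\end{Prop}
\begin{proof}
Suppose that $\p$ is a division of $C$ into $N\in\pv W$, and write
$[u]$ for the class of a path $u$. Define $\psi\colon E^*\to N$ by
choosing $e\psi\in[e]\p$ for each edge $e$. Then $u\psi\in[u]\p$ for
all paths $u$. By hypothesis, there are $u_0\in P_{o,0}$ and $u_1\in
P_{o,1}$ with $u_0\psi=u_1\psi$. These paths are coterminal, so
$[u_0]=[u_1]$. This gives $u_0\in P_{o,1}$, a contradiction.
\end{proof}

\subsection{Small subcategories}
We come to the key property of the construction. A small set of
vertices misses one of the $r$ copies of each subformula. A path
between vertices of that set therefore never cuts through this copy,
and so it knows the value of the subformula. All that remains is to
check the other copies, and the checks can be made independently of
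one another.

\begin{Thm}\label{upper}
If $H^0,\ldots,H^h$ are $\pv V$-checkable, then $C$ is $(r-1)$-locally
in $\pv V$.
\end{Thm}
\begin{proof}
Let $Z$ be a set of fewer than $r$ vertices. As $s$ runs through a
family, the $r$ sets $T_s$ are pairwise disjoint. So we may choose in
each family one vertex $s$ with $T_s\cap Z=\emptyset$, which we call
its \emph{witness}. The root lies in none of these sets $T_s$. Hence
we may add it to $Z$, keeping the same witnesses; the size of $Z$
plays no further role. By a \emph{$Z$-path} we mean a path with both
ends in $Z$.

Let $u$ be a $Z$-path and $s$ a witness. Since $u$ begins outside
$T_s$, each occurrence of $d_s$ in $u$ ends a unique factor $ewd_s$,
where $e$ is the edge entering $T_s$ and $w$ is a tour of $s$. We
define the \emph{value of the occurrence} to be the value of $w$. All
intermediate vertices of $ewd_s$ lie outside $Z$. Thus a factorization
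of $u$ into $Z$-paths never cuts $ewd_s$, and does not affect the
values of occurrences.

For each vertex $s$ that is not a witness (the root included), we
define a word $u\theta_s\in Y^*$ by reading $u$ from left to right and
writing down letters as follows.
\begin{enumerate}
\item[(a)] If $s$ is a leaf, write $x$ for each occurrence of
$a_{s,x}$. Otherwise, write $x$ for each occurrence of $d_{s'}$ with
value $1$, where $s'$ is the witness of the family
$\{s(x,1),\ldots,s(x,r)\}$.
\item[(b)] If $s\neq o$, write $z_c$ for each occurrence of $d_{s^*}$
with value $c\in\{0,1,\bot\}$, where $s^*$ is the witness of the
family containing $s$.
\end{enumerate}
By the previous paragraph, consecutive $Z$-paths $u,v$ satisfy
\begin{equation}\label{functor}
(uv)\theta_s=(u\theta_s)(v\theta_s).
\end{equation}
If $s=t(x,i)$ has height $m$ and $s^*=t(x,j)$, put $K_s=K_{H^m}$ when
$i<j$ and $K_s=K'_{H^m}$ when $i>j$. The map $\theta_o$ takes its
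values in $X^*$, and we put $K_o=H^h_1$. Each $K_s$ is a $\pv
V$-language. We claim that, for every path $u$ from $o$ to $o$,
\begin{equation}\label{claim}
u\in P_{o,1}\iff u\theta_s\in K_s\ \text{for all non-witnesses}\ s.
\end{equation}

Such a path $u$ is a tour of $o$, so it decomposes recursively into
rounds and tours, which we say \emph{occur} in $u$. Let $s$ be a
non-witness of height $m$ and let $w$ be a tour of $s$ occurring in
$u$. Denote by $w\lambda$ the part of $u\theta_s$ written while $w$ is
being read. Only rule (a) applies during this time, so $w\lambda\in
X^*$. Suppose that none of the rounds at $s$ making up $w$ has value
$\bot$. If $s$ is not a leaf, each of these rounds then has the same
value as the tour of its witness. Hence, whether or not $s$ is a leaf,
$w\lambda$ is the word appearing in the definition of the value of
$w$. So under this supposition we have, for $b\in\{0,1\}$,
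\begin{equation}\label{onetour}
w\ \text{has value}\ b\iff w\lambda\in H^m_b.
\end{equation}

Next let $s=t(x,i)$ be a non-witness of height $m$, with $s^*=t(x,j)$.
List in order the rounds at $t$ with label $x$ that occur in $u$; say
there are $n$ of them. In the $k$-th round, let $w_k$ be the tour of
$s$ and let $c_k$ be the value of the tour of $s^*$. Nothing is
contributed to $u\theta_s$ outside these rounds, so
\[u\theta_s=\begin{cases}
(w_1\lambda)z_{c_1}\cdots(w_n\lambda)z_{c_n} & \text{if}\ i<j,\\
z_{c_1}(w_1\lambda)\cdots z_{c_n}(w_n\lambda) & \text{if}\ i>j.
\end{cases}\]
In either case we obtain
\begin{equation}\label{alltours}
u\theta_s\in K_s\iff c_k\neq\bot\ \text{and}\ w_k\lambda\in
H^m_{c_k}\ \text{for all}\ k.
\end{equation}

Suppose that $u\in P_{o,1}$. The value $\bot$ propagates upwards, so
no round or tour occurring in $u$ has this value. In the above
notation, $w_k$ therefore has value $c_k\neq\bot$. Now \eqref{onetour}
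and \eqref{alltours} give $u\theta_s\in K_s$ for each non-witness
$s\neq o$, while \eqref{onetour} with $w=u$ gives $u\theta_o\in K_o$.

Conversely, assume the right hand side of \eqref{claim}. We show, by
induction on the height of $t$, that no round at $t$ occurring in $u$
has value $\bot$. This is clear for leaves. Consider a round at a
vertex of height $m+1$, and let $c$ be the value of the tour of its
witness. Let $s$ be any other member of the family, and let $w$ be the
tour of $s$ in this round; there is such an $s$ because $r\geq 2$. By
\eqref{alltours}, we have $c\neq\bot$ and $w\lambda\in H^m_c$. The
inductive hypothesis allows us to apply \eqref{onetour}, so $w$ has
value $c$. Thus all $r$ tours have value $c$, and so does the round.
This completes the induction. Applying \eqref{onetour} to $u$ itself,
we conclude that $u\in P_{o,1}$. This proves \eqref{claim}.

Finally, choose homomorphisms $\eta_s$ to monoids $N_s\in\pv V$
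recognizing the languages $K_s$. For a $Z$-path $u$, put
\[u\theta=(u\theta_s\eta_s)_s\in N=\prod_s N_s.\]
Let $u,v$ be coterminal $Z$-paths with $u\theta=v\theta$. If $puq$ is
a path from $o$ to $o$, then $p$ and $q$ are $Z$-paths, and so
$(puq)\theta=(pvq)\theta$ by \eqref{functor}. It follows from
\eqref{claim} that $u$ and $v$ are equivalent. Therefore, assigning to
each arrow of $C_Z$ the set of all $u\theta$, with $u$ a path
representing it, is a division of $C_Z$ into $N\in\pv V$.
\end{proof}

\section{Propagating inseparability}
Let us say that \emph{height $i$ is $\pv W$-inseparable} if $P_{t,0}$
and $P_{t,1}$ are $\pv W$-inseparable for every vertex $t$ of height
$i$. If $t$ is a leaf, then $P_{t,b}$ is a copy of $H^0_b$. So height
$0$ is $\pv W$-inseparable whenever $H^0_0$ and $H^0_1$ are. Our goal
is to enlarge $\pv W$ as the height increases.

Let $t$ have height $i\geq 1$. Suppose that we are given elements
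$\alpha_{s,c}\in\ov{P_{s,c}}$, for all $s$ of the form $t(x,j)$ and
all $c\in\{0,1\}$. Define
\begin{equation}\label{rho}
\rho_{x,c}=a_{t,x}\,\alpha_{t(x,1),c}\,d_{t(x,1)}\cdots
\alpha_{t(x,r),c}\,d_{t(x,r)}\in\ov{R_{t,x,c}}
\end{equation}
and let $\sigma$ be the continuous homomorphism from the free
profinite monoid on $X\times\{0,1\}$ to $\wh{E^*}$ sending $(x,c)$ to
$\rho_{x,c}$. Observe that if $[\alpha_{s,0}]_{\pv
W}=[\alpha_{s,1}]_{\pv W}$ for all these $s$, then $[\rho_{x,0}]_{\pv
W}=[\rho_{x,1}]_{\pv W}$, however large $r$ may be.

\begin{Lemma}\label{substitute}
If $\xi\delta\in\ov{H^i_b}$, then $\xi\sigma\in\ov{P_{t,b}}$.
\end{Lemma}
\begin{proof}
Suppose first that $\xi$ is a word $(x_1,c_1)\cdots(x_m,c_m)$. Then
$R_{t,x_1,c_1}\cdots R_{t,x_m,c_m}\subseteq P_{t,b}$, and the result
follows from the continuity of multiplication. In general, since
$\ov{H^i_b}$ is open, $\xi$ is a limit of words $\xi_n$ with
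$\xi_n\delta\in H^i_b$. Then
$\xi\sigma=\lim\xi_n\sigma\in\ov{P_{t,b}}$.
\end{proof}

\subsection{Malcev products}
The next proof uses pseudoidentities of the type found in Pin and
Weil's description of Malcev products~\cite{PinWeilMalcev}.

\begin{Prop}\label{malcevstep}
Let $i\geq 1$ and let $\pv U$ be a pseudovariety of semigroups
satisfying a pseudoidentity $\pi_0=\pi_1$, where
$\varepsilon\neq\pi_b\in\ov{H^i_b}$. If height $i-1$ is $\pv
W$-inseparable, then height $i$ is $(\pv U\malce\pv W)$-inseparable.
\end{Prop}
\begin{proof}
Let $t$ have height $i$. By Lemma~\ref{compact}, we may choose the
$\alpha_{s,c}$ so that $[\rho_{x,0}]_{\pv W}=[\rho_{x,1}]_{\pv W}$ for
all $x$. Write $X=\{x_1,\ldots,x_m\}$. Let
$\zeta_0=(x_1,0)\cdots(x_m,0)$, and let $\zeta_j$ be the result of
changing the $j$-th letter of $\zeta_0$ to $(x_j,1)$. Define a
continuous homomorphism $\tau$ on $\wh{X^*}$ by
$x_j\tau=\zeta_j\zeta_0^{\omega-1}$. Then $\tau\delta$ is the identity
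map, so $\pi_b\tau\sigma\in\ov{P_{t,b}}$ by Lemma~\ref{substitute}.

It remains to verify that the generators of $\pv U\malce\pv W$ satisfy
$\pi_0\tau\sigma=\pi_1\tau\sigma$. Let $\p\colon M\to N$, with
$N\in\pv W$, be a homomorphism as in the definition of the Malcev
product, and let $\psi\colon\wh{E^*}\to M$ be a continuous
homomorphism. Since $\psi\p$ identifies $\rho_{x,0}$ with
$\rho_{x,1}$, each $x_j\tau\sigma\psi\p$ equals the idempotent
$e=(\zeta_0^{\omega})\sigma\psi\p$. Thus all the elements
$x_j\tau\sigma\psi$ lie in the semigroup $e\p^{-1}\in\pv U$, whence
$\pi_0\tau\sigma\psi=\pi_1\tau\sigma\psi$.
\end{proof}

\subsection{Marked products}
Fix a pseudovariety $\pv W$. For a marked product $K\subseteq E^*$ of
$\pv W$-languages, let $\eta_K$ be its syntactic homomorphism. The
syntactic monoid carries a partial order, compatible with
multiplication, in which $m\leq m'$ means that $pmq\in K\eta_K$
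implies $pm'q\in K\eta_K$, for all $p,q$. Write $\alpha\preceq\beta$
if $\alpha\eta_K\leq\beta\eta_K$ for all such $K$. This is a preorder
on $\wh{E^*}$ compatible with multiplication. Since every $\pv
W_1$-language over $E$ is a Boolean combination of the languages $K$,
\begin{equation}\label{antisym}
\alpha\preceq\beta\preceq\alpha\implies
[\alpha]_{\pv W_1}=[\beta]_{\pv W_1}.
\end{equation}

The following inequality is essentially the easy half of a theorem of
Pin and Weil~\cite{PinWeilPol}; we include the short proof.

\begin{Lemma}[Pin-Weil]\label{pinweil}
If $[\alpha]_{\pv W}=[\beta]_{\pv W}$, then
$\alpha^{\omega}\preceq\alpha^{\omega}\beta\alpha^{\omega-1}$.
\end{Lemma}
\begin{proof}
Let $K=L_0e_1L_1\cdots e_kL_k$, and let $\p$ be a homomorphism to a
member of $\pv W$ recognizing all the $L_j$. Choose words $u,v$ having
the same images as $\alpha,\beta$, respectively, under both $\p$ and
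$\eta_K$. Then $u\p=v\p$. Choose $n\geq 2$ with
$u^n\eta_K=\alpha^{\omega}\eta_K$ and
$u^{n-1}\eta_K=\alpha^{\omega-1}\eta_K$.

Suppose that $p,q$ are words with $pu^nq\in K$. Then
$p(u^n)^{k+2}q\in K$; fix a factorization showing this. One of the
last $k+1$ blocks $u^n$ contains none of the $k$ marked letters, and
so lies within the factor belonging to some $L_j$. Replacing this
block by $vu^{n-1}$ does not change the image of that factor under
$\p$. Hence $pu^{na}vu^{n-1}u^{nb}q\in K$ for some $a\geq 1$ and
$b\geq 0$. This word has the same image under $\eta_K$ as
$p\alpha^{\omega}\beta\alpha^{\omega-1}q$, as required.
\end{proof}

Fix a letter $x\in X$ and let $\mathsf{NOR}$ be the gate
$(\{x\},\{\varepsilon\})$. On a sequence of rounds labelled $x$, it
outputs $1$ if they all have value $0$, and it outputs $0$ if one has
value $1$ and the rest have value $0$. Alternating insertions of the
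kind used below are familiar from proofs that concatenation
hierarchies are strict; compare~\cite{BrzKnast,PlaceZeitoun}.

\begin{Prop}\label{polstep}
Suppose that $i\geq 2$ and $H^{i-1}=H^i=\mathsf{NOR}$. If height $i-2$
is $\pv W$-inseparable, then height $i$ is $\pv W_1$-inseparable.
\end{Prop}
\begin{proof}
For each $s$ of height $i-2$, choose $\alpha_{s,c}\in\ov{P_{s,c}}$
with $[\alpha_{s,0}]_{\pv W}=[\alpha_{s,1}]_{\pv W}$. First for the
vertices $t$ of height $i-1$, and then for those of height $i$, form
the elements \eqref{rho} and put
\[\alpha_{t,1}=\rho_{x,0}^{\omega},\qquad
\alpha_{t,0}=\rho_{x,0}^{\omega}\,\rho_{x,1}\,\rho_{x,0}^{\omega-1}.\]
The map $\delta$ sends $(x,0)^{\omega}$ to $\varepsilon$ and
$(x,0)^{\omega}(x,1)(x,0)^{\omega-1}$ to $x$. So
$\alpha_{t,b}\in\ov{P_{t,b}}$ by Lemma~\ref{substitute}. Whenever
$[\rho_{x,0}]_{\pv W}=[\rho_{x,1}]_{\pv W}$, we have
\begin{equation}\label{oneway}
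[\alpha_{t,0}]_{\pv W}=[\alpha_{t,1}]_{\pv W}\quad\text{and}\quad
\alpha_{t,1}\preceq\alpha_{t,0},
\end{equation}
the latter by Lemma~\ref{pinweil}. Thus \eqref{oneway} holds at height
$i-1$, and consequently also at height $i$.

Now let $t$ have height $i$. Multiplying the inequalities
\eqref{oneway} from height $i-1$ gives $\rho_{x,1}\preceq\rho_{x,0}$.
Therefore
\[\alpha_{t,0}\preceq
\rho_{x,0}^{\omega}\,\rho_{x,0}\,\rho_{x,0}^{\omega-1}=\alpha_{t,1}.\]
From \eqref{oneway} and \eqref{antisym} we get $[\alpha_{t,0}]_{\pv
W_1}=[\alpha_{t,1}]_{\pv W_1}$, and Lemma~\ref{compact} finishes the
proof.
\end{proof}

\section{Complexity}
The complexity pseudovarieties $\pv C_n$, and their two-sided
counterparts $\pv K_n$, are given by $\pv C_0=\pv K_0=\pv A$ and
\[\pv C_{n+1}=\pv A\ast\pv G\ast\pv C_n,\qquad
\pv K_{n+1}=\pv A\malce(\pv{LG}\malce\pv K_n).\]
We need three standard facts~\cite{qtheor}: $\pv C_n\subseteq\pv K_n$;
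$\pv A\malce\pv G=\pv A\ast\pv G\subseteq\pv C_1$; and a semigroup $S$
has the same complexity as $S^1$.

\begin{Thm}\label{complexity}
There is a monoid $M\in\pv A\ast\pv G$ such that, for all $k,n\geq 1$,
some category outside $\pv{gK}_n$ is $k$-locally in $\langle
M\rangle$.
\end{Thm}
\begin{proof}
Let $X=\{x,y\}$. Let $\mathsf{PAR}$ be the gate whose two languages
are the words of even length and the words of odd length, and let
$\mathsf{OR}=(y^*,X^*xX^*)$. These gates consist of languages of level
one in the hierarchy over $\pv G$. By Lemma~\ref{checkable}, they are
checkable at level two, which is contained in $\pv A\malce\pv G$. So
the product $M$ of the syntactic monoids of the four languages
$K_H,K'_H$ associated with them belongs to $\pv A\ast\pv G$, and both
gates are $\langle M\rangle$-checkable.

Take $H^i=\mathsf{PAR}$ for even $i$ and $H^i=\mathsf{OR}$ for odd
$i$. By Theorem~\ref{upper}, the category
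$C=C(H^0,\ldots,H^{2n};k+1)$ is $k$-locally in $\langle M\rangle$. Now
$\pv A$ satisfies $x^{\omega}=x^{\omega}x$, and the two sides lie in
the closures of the two languages of $\mathsf{PAR}$. Likewise
$\pv{LG}$ satisfies $y^{\omega}=(y^{\omega}xy^{\omega})^{\omega}$, and
the two sides lie in the closures of the two languages of
$\mathsf{OR}$. Hence height $0$ is $\pv A$-inseparable, and
Proposition~\ref{malcevstep} shows by induction that height $2j$ is
$\pv K_j$-inseparable. Proposition~\ref{lower} now gives
$C\notin\pv{gK}_n$.
\end{proof}

Together with Lemma~\ref{consolidate}, this gives the following two
strengthenings of the non-locality theorem of~\cite{RSlocal}.

\begin{Cor}
For each $n$, there is a semigroup of complexity greater than $n$ all
of whose local submonoids belong to $\pv A\ast\pv G$, and so have
complexity at most one.
\end{Cor}

\begin{Cor}
If $\pv A\ast\pv G\subseteq\pv V\subseteq\pv K_n$ for some $n$, then
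$\pv{gV}$ has infinite vertex rank. This applies to $\pv C_n$ and $\pv
K_n$ for all $n\geq 1$.
\end{Cor}

\section{Dot-depth}
We view the six-element Brandt monoid $B_2^1$ as the monoid of all
partial bijections of $\{1,2\}$ other than the transposition. The
following is our main result.

\begin{Thm}\label{main}
For all $k,n\geq 1$, some category outside $\pv{gV}_n$ is $k$-locally
in $\langle B_2^1\rangle$.
\end{Thm}
\begin{proof}
Let $X=\{x\}$ and $H=\mathsf{NOR}$, so that
\[K_H=(xz_0\cup z_1)^*,\qquad K'_H=(z_0x\cup z_1)^*.\]
Send $x$, $z_0$ and $z_1$ to the maps $1\mapsto 2$, $2\mapsto 1$ and
$1\mapsto 1$ of rank one, and send $z_{\bot}$ to the empty map. Then
$K_H$ consists of the words whose image takes $1$ to $1$. Exchanging
the images of $x$ and $z_0$ does the same for $K'_H$. Thus $H$ is
$\langle B_2^1\rangle$-checkable.

Let $C=C(H^0,\ldots,H^{2n};k+1)$, where every $H^i$ is $\mathsf{NOR}$.
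By Theorem~\ref{upper}, $C$ is $k$-locally in $\langle B_2^1\rangle$.
Height $0$ is $\pv V_0$-inseparable, because $\pv V_0$ is trivial and
both languages of the gate are non-empty. Applying
Proposition~\ref{polstep} with $\pv W=\pv V_0,\ldots,\pv V_{n-1}$ in
turn, we find that height $2n$ is $\pv V_n$-inseparable. So
$C\notin\pv{gV}_n$ by Proposition~\ref{lower}.
\end{proof}

Each subgroup of a semigroup lies in a local submonoid. So
Lemma~\ref{consolidate} and the equality $\pv B_n=\pv V_n\ast\pv D$
yield:

\begin{Cor}\label{gap}
For each $n\geq 1$, there is an aperiodic semigroup of dot-depth
greater than $n$ all of whose local submonoids belong to $\langle
B_2^1\rangle$.
\end{Cor}

It is well known that $B_2^1\in\pv V_2$. This also follows from
Lemma~\ref{checkable}, since $B_2^1$ is the syntactic monoid of the
language $K_H$ above.

\begin{Cor}\label{notlocal}
If $B_2^1\in\pv V\subseteq\pv V_n$ for some $n$, then $\pv{gV}$ has
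infinite vertex rank. In particular, for all $n\geq 2$, the
pseudovariety $\pv V_n$ is not local and $\pv B_n\neq\pv{LV}_n$.
\end{Cor}

The Brandt monoid marks the exact threshold. Let $\pv{DA}$ be the
pseudovariety of aperiodic monoids whose regular $\mathcal D$-classes
are subsemigroups. We use that $\pv{DA}\subseteq\pv
V_2$~\cite{Schutz,Pin}; that $\pv{DA}$ is local, so that
$\pv{LDA}=\pv{DA}\ast\pv D$~\cite{AlmeidaDA}; and that a pseudovariety
of aperiodic monoids not contained in $\pv{DA}$ contains $B_2^1$
(see~\cite[Section~8.1]{Almeidabook}).

\begin{Cor}
For a pseudovariety $\pv V$, the following are equivalent:
\begin{enumerate}
\item $\pv V\subseteq\pv{DA}$;
\item $\pv{LV}\subseteq\pv B_2$;
\item $\pv{LV}\subseteq\pv B_n$ for some $n\geq 1$.
\end{enumerate}
Moreover, $\pv{DA}$ is the largest local pseudovariety contained in a
level of the Straubing-Th\'erien hierarchy.
\end{Cor}
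\begin{proof}
If (1) holds, then $\pv{LV}\subseteq\pv{DA}\ast\pv D\subseteq\pv
V_2\ast\pv D=\pv B_2$. Trivially, (2) implies (3). If (3) holds, then
$\pv V$ is aperiodic, since its members lie in $\pv{LV}$, and
$B_2^1\notin\pv V$ by Corollary~\ref{gap}. This gives (1). The last
statement follows in the same way from Corollary~\ref{notlocal}.
\end{proof}

\section{Arbitrary concatenation hierarchies}
To treat the hierarchy over an arbitrary pseudovariety, we need only
change the gate at the leaves.

\begin{Thm}\label{general}
Let $\pv W$ be a pseudovariety with $\pv W_1\neq\pv W$, and let $k\geq
1$.
\begin{enumerate}
\item For each $n\geq 1$, some category outside $\pv{gW}_n$ is
$k$-locally in $\pv W_2$.
\item If $\pv W\not\subseteq\pv A$, then some category outside $\pv
g(\pv A\malce\pv W)$ is $k$-locally in $\pv W_2$.
\end{enumerate}
\end{Thm}
\begin{proof}
Choose a $\pv W_1$-language $L\subseteq X^*$ that is not a $\pv
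W$-language. Then $X$ is non-empty; fix $x\in X$. Let
$H^0=(X^*\setminus L,L)$. A homomorphism under which these two
languages have disjoint images recognizes $L$. So height $0$ is $\pv
W$-inseparable.

For (1), let $H^1=\cdots=H^{2n}=\mathsf{NOR}$. The languages $\{x\}$
and $\{\varepsilon\}$ are Boolean combinations of languages $X^*yX^*$
and $X^*yX^*y'X^*$, with $y,y'\in X$. Thus all the gates consist of
$\pv W_1$-languages, and $C(H^0,\ldots,H^{2n};k+1)$ is $k$-locally in
$\pv W_2$ by Lemma~\ref{checkable} and Theorem~\ref{upper}. It lies
outside $\pv{gW}_n$ by Propositions~\ref{polstep} and~\ref{lower}.

For (2), observe that $\pv W$ contains a cyclic group of some prime
order $p$. Let $H^1_0$ consist of the words whose length is divisible
by $p$, and let $H^1_1$ be its complement. These are $\pv
W$-languages, so $C(H^0,H^1;k+1)$ is again $k$-locally in $\pv W_2$.
We have $x^{\omega}\in\ov{H^1_0}$ and $x^{\omega}x\in\ov{H^1_1}$.
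Hence height $1$ is $(\pv A\malce\pv W)$-inseparable by
Proposition~\ref{malcevstep}, and Proposition~\ref{lower} completes
the proof.
\end{proof}

\begin{Cor}\label{allhierarchies}
Suppose that the concatenation hierarchy over $\pv W$ is not constant,
and let $n\geq 2$. Then $\pv{gW}_n$ has infinite vertex rank, so $\pv
W_n$ is not local, and $\pv{LW}_2\not\subseteq\pv W_n\ast\pv D$.
Furthermore, $\pv A\malce\pv W$ is local if and only if $\pv
W\subseteq\pv A$.
\end{Cor}
\begin{proof}
The statements about $\pv W_n$ follow from Theorem~\ref{general}(1)
and Lemma~\ref{consolidate}. If $\pv W\subseteq\pv A$, then $\pv
A\malce\pv W=\pv A$, which is local~\cite{Tilson}. Otherwise, apply
Theorem~\ref{general}(2) and the inclusion $\pv W_2\subseteq\pv
A\malce\pv W$.
\end{proof}

The half levels above level two are covered as well. For $n\geq 2$,
the pseudovariety of ordered monoids of level $n+1/2$ contains the
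members of $\pv W_2$, ordered by equality, and its underlying monoids
lie in $\pv W_{n+1}$. So the categories of Theorem~\ref{general}(1),
ordered by equality, show that its global has infinite vertex rank.
With the results of Knast and of Almeida and Escada, it follows that
no level or half level of the Straubing-Th\'erien hierarchy from level
one onwards is local.

On the other hand, Corollary~\ref{allhierarchies} does not extend to
$n=1$. Level one over $\pv G$ is the pseudovariety of block groups,
that is, of monoids whose idempotents generate a $\mathcal J$-trivial
submonoid~\cite{HMPR}. In the consolidation $S$ of a category $C$, a
non-zero product of idempotents involves only one object. So if $C$ is
$1$-locally in the pseudovariety of block groups, then $S^1$ is a
block group. Since $C$ divides $S^1$, this level is local.

\begin{thebibliography}{99}

\bibitem{Almeidabook}
J.~Almeida, \emph{Finite Semigroups and Universal Algebra}, World
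Scientific, 1994.

\bibitem{AlmeidaDA}
J.~Almeida, A syntactical proof of locality of $\pv{DA}$,
\emph{Internat. J. Algebra Comput.} \textbf{6} (1996), 165--177.

\bibitem{Almeidaalg}
J.~Almeida, Some algorithmic problems for pseudovarieties, \emph{Publ.
Math. Debrecen} \textbf{54} (1999), suppl., 531--552.

\bibitem{AlmeidaEscada}
J.~Almeida and A.~P. Escada, The globals of pseudovarieties of ordered
semigroups containing $B_2$ and an application to a problem proposed
by Pin, \emph{Theor. Inform. Appl.} \textbf{39} (2005), 1--29.

\bibitem{BrzKnast}
J.~A. Brzozowski and R.~Knast, The dot-depth hierarchy of star-free
languages is infinite, \emph{J. Comput. System Sci.} \textbf{16}
(1978), 37--55.

\bibitem{CohenBrz}
R.~S. Cohen and J.~A. Brzozowski, Dot-depth of star-free events,
\emph{J. Comput. System Sci.} \textbf{5} (1971), 1--16.

\bibitem{decidable}
\emph{Every level of the dot-depth hierarchy is decidable}, preprint,
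arXiv:2612.46894.

\bibitem{HMPR}
K.~Henckell, S.~W. Margolis, J.-E. Pin and J.~Rhodes, Ash's type II
theorem, profinite topology and Malcev products I, \emph{Internat. J.
Algebra Comput.} \textbf{1} (1991), 411--436.

\bibitem{Knast1}
R.~Knast, A semigroup characterization of dot-depth one languages,
\emph{RAIRO Inform. Th\'eor.} \textbf{17} (1983), 321--330.

\bibitem{Knast2}
R.~Knast, Some theorems on graph congruences, \emph{RAIRO Inform.
Th\'eor.} \textbf{17} (1983), 331--342.

\bibitem{Pin}
J.-E. Pin, Syntactic semigroups, in \emph{Handbook of Formal
Languages}, Vol.~1, Springer, 1997, 679--746.

\bibitem{PinWeilMalcev}
J.-E. Pin and P.~Weil, Profinite semigroups, Mal'cev products, and
identities, \emph{J. Algebra} \textbf{182} (1996), 604--626.

\bibitem{PinWeilPol}
J.-E. Pin and P.~Weil, Polynomial closure and unambiguous product,
\emph{Theory Comput. Syst.} \textbf{30} (1997), 383--422.

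\bibitem{PlaceZeitoun}
T.~Place and M.~Zeitoun, Generic results for concatenation
hierarchies, \emph{Theory Comput. Syst.} \textbf{63} (2019), 849--901.

\bibitem{RSlocal}
J.~Rhodes and B.~Steinberg, Complexity pseudovarieties are not local;
type II subsemigroups can fall arbitrarily in complexity,
\emph{Internat. J. Algebra Comput.} \textbf{16} (2006), 739--748.

\bibitem{qtheor}
J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of Finite
Semigroups}, Springer, 2009.

\bibitem{Schutz}
M.~P. Sch\"utzenberger, Sur le produit de concat\'enation non ambigu,
\emph{Semigroup Forum} \textbf{13} (1976), 47--75.

\bibitem{StraubingA}
H.~Straubing, Aperiodic homomorphisms and the concatenation product of
recognizable sets, \emph{J. Pure Appl. Algebra} \textbf{15} (1979),
319--327.

\bibitem{StraubingD}
H.~Straubing, Finite semigroup varieties of the form $\pv V\ast\pv D$,
\emph{J. Pure Appl. Algebra} \textbf{36} (1985), 53--94.

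\bibitem{Tilson}
B.~Tilson, Categories as algebra: an essential ingredient in the
theory of monoids, \emph{J. Pure Appl. Algebra} \textbf{48} (1987),
83--198.

\end{thebibliography}

\end{document}
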